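\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\D{{\mathcal D}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Re{\operatorname{Re}}
\def\Res{\operatorname{Res}}
\def\eps{\varepsilon}
\begin{document}
\title[Moduli at and beyond the critical mean curvature]{Moduli of constant mean curvature surfaces in space-forms at and beyond the critical mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Constant mean curvature surfaces in space-forms have been studied through their holomorphic quadratic differentials since the work of Hopf. When the ambient 3-manifold is not required to be complete, to immerse a closed surface of genus $g\ge2$ is the same as to solve the Gauss-Codazzi equations. These involve the ambient curvature $k$ and the mean curvature $c$ only through $\lambda=k+c^2$. Gon\c{c}alves and Uhlenbeck \cite{GU} prescribed the Riemann surface $X$ and the cohomology class $b$ of the Beltrami differential dual to the Hopf differential. They found exactly one solution in each class when $\lambda<0$; a detailed proof is due to Huang, Lucia and Tarantello \cite{HLT}. This paper concerns $\lambda\ge0$.

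The case $\lambda=0$ contains minimal surfaces in flat space and Bryant's surfaces \cite{B} of mean curvature one in hyperbolic space. Tarantello \cite{T} approached it by blow-up analysis as $\lambda\uparrow0$, and asked which classes admit a solution. Tarantello and Trapani \cite{TT1} proved existence in genus two outside six projective classes, announcing that this is sharp, and in genus three outside the secant variety of the bicanonical curve. They conjectured that in every genus there is a solution outside the $(g-1)$-st secant variety, and that when blow-up occurs $b$ lies in the span of the blow-up divisor. In \cite{TT2} they proved a weaker form of the second statement, and obtained existence outside a subvariety of codimension at least $g-1$. For small $\lambda>0$ solutions were expected in \cite{T}, but we know of no earlier theorem.

We solve the problem for $\lambda=0$ completely. Let $r$ be the least degree of a divisor whose span contains $b$. There is exactly one solution if $r\ge g$. If $r<g$ there is none, except for certain explicit classes which have a one- or three-parameter family of solutions. These families show that the uniqueness asserted in \cite[Theorem 2]{T} and \cite[Theorem 1]{TT1} needs a correction. We also find the limit of the solutions as $\lambda\uparrow0$, and this proves both conjectures.

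We then cross to $\lambda>0$. Every class which has a solution for $\lambda=0$ has at least $r-g+2$ solutions for all small $\lambda>0$. For a generic class this number is $\lceil (g+1)/2\rceil$. On the other hand, there is no solution once $\sqrt\lambda$ reaches the Teichm\"uller norm of $b$. So the parameterization of \cite{GU} is neither one-to-one nor onto for any $\lambda\ge0$. The main new tool is an inequality of Moser-Trudinger type whose best constant is determined by $r$. Our results for $\lambda>0$ are not a classification, and we say at the end what is left open.

For $\lambda=0$ we use the theorem of Narasimhan and Seshadri. The rank two bundle involved is familiar from the Higgs bundle description of $\lambda<0$ \cite{LM}, \cite{HLT}. The relation between stability and secant varieties is due to Lange and Narasimhan \cite{LN}, and Wilkin \cite{W} used it to find limits in the moduli space of Higgs bundles. Our argument is close to the correspondence of Feng, Li, Song and Xu \cite{LSX}, \cite{FSX} between polystable extensions and spherical cone metrics, the spherical metric here being the third fundamental form. For $\lambda>0$ we adapt the min-max schemes for Liouville equations of \cite{Dj} and \cite{BJMR}.

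\section{The variational formulation}

Fix a compact Riemann surface $X$ of genus $g\ge2$, with canonical bundle $K_X$. Let $h_0$ be its metric of curvature $-1$, which has area form $d\mu$ and area $A=4\pi(g-1)$. Norms, integrals and the Laplacian are taken in $h_0$ unless we say otherwise. We write $\bar u$ for the mean of a real function $u$, and $\|\nabla u\|$ for the $L^2$ norm of its gradient. The equations are obtained as follows.

1. The induced metric is $h=e^uh_0$, locally $\rho|dz|^2$.

2. The second fundamental form is $ch+\Re\alpha$, with $\alpha$ a quadratic differential. The dual Beltrami differential is $\beta=\bar\alpha/h$.

3. The Codazzi equation says that $\alpha\in H^0(K_X^2)$.

4. The Gauss equation says that $K(h)=\lambda-|\beta|^2$, that is,
\begin{equation}\label{gauss}
-\tfrac12\Delta u-1=\lambda e^u-|\alpha|^2e^{-u}.
\end{equation}

These conventions differ from those of \cite{GU} by constant factors. By Serre duality the class $b=[\beta]\in H^1(K_X^{-1})$ is the linear form $\langle b,q\rangle=\int\beta q\,dx\,dy$ on $H^0(K_X^2)$. We fix $b$, and a \emph{solution} will mean a pair $(h,\alpha)$ which satisfies (3--4) and $[\beta]=b$.

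For $u$ in the Sobolev space $H^1$ put $T(u)=\int e^u$ and
\begin{equation}\label{Q}
Q(u)=\max_{q}\Big(2\Re\langle b,q\rangle-\int|q|^2e^{-u}\Big)
=\max_{q\ne0}\frac{|\langle b,q\rangle|^2}{\int|q|^2e^{-u}},
\end{equation}
where $q$ runs over $H^0(K_X^2)$. Let $\alpha_u$ be the point at which the first maximum is attained. Note that $Q$ is monotone in $u$, and $Q(u+t)=e^tQ(u)$ for constant $t$. By duality $Q(u)$ is the least value of $\int e^u|\beta|^2$ on the class $b$. Thus
$$\D_\lambda(u)=\tfrac14\|\nabla u\|^2-A\bar u+Q(u)-\lambda T(u)$$
is the Donaldson functional of \cite{GU}, minimized over its second variable.

\begin{prop}\label{prop:var}
The functional $\D_\lambda$ is smooth and weakly lower semicontinuous on $H^1$. The solutions are the pairs $(e^uh_0,\alpha_u)$ with $u$ a critical point, and they satisfy
\begin{equation}\label{GB}
Q(u)=A+\lambda T(u).
\end{equation}
At any $u$ there is a subspace of real codimension at most $6g-6$ on which
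\begin{equation}\label{hess}
\D_\lambda''(u)(v,v)\le\tfrac12\|\nabla v\|^2-\lambda\int e^uv^2 .
\end{equation}
\end{prop}

\begin{proof}
By the Moser-Trudinger inequality the maps $u\mapsto e^{\pm u}$ are smooth from $H^1$ to $L^p$ for every $p<\infty$, and take weakly convergent sequences to convergent ones. Now $Q(u)$ is a fixed linear function of the inverse of the Gram matrix of $\int|q|^2e^{-u}$. So it is smooth and weakly continuous, and
$$Q'(u)v=\int v|\alpha_u|^2e^{-u},\qquad
Q''(u)(v,v)=\int\big(2|\Pi(v\alpha_u)|^2-v^2|\alpha_u|^2\big)e^{-u}.$$
Here $\Pi$ is the orthogonal projection onto $H^0(K_X^2)$ for the weight $e^{-u}$. This gives \eqref{hess} on the subspace $\Pi(v\alpha_u)=0$. The maximizer $\alpha_u$ is characterized by $[\bar\alpha_u/h]=b$, and the Euler-Lagrange equation is \eqref{gauss}, whose weak solutions are smooth. Integrating it gives \eqref{GB}.
\end{proof}

\begin{cor}\label{cor:cpt}
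There are $\delta,C>0$ with $\D_0(u)+2T(u)\ge\delta\|u\|_{H^1}-C$. If $u_n$ is bounded in $H^1$, and $\lambda_n$ and $\D'_{\lambda_n}(u_n)$ converge, then a subsequence of $u_n$ converges in $H^1$.
\end{cor}

\begin{proof}
Jensen's inequality gives $2T(u)-A\bar u\ge A(2e^{\bar u}-\bar u)\ge A|\bar u|$. For the second statement, pass to a weakly convergent subsequence. Then $Q'(u_n)$ and $T'(u_n)$ converge, so $\Delta u_n$ converges in $H^{-1}$.
\end{proof}

We say that an effective divisor $D$ \emph{carries} $b$ if $b$ vanishes on $H^0(K_X^2(-D))$, that is, if $b$ lies in the span of $D$ under the bicanonical map. The \emph{rank} $r=r(b)$ is the least degree of such a divisor, and the divisors of degree $r$ which carry $b$ are called \emph{minimal}. Only $b=0$ has rank zero.

For $n\le 2g-3$ the spaces $H^0(K_X^2(-D))$ with $\deg D=n$ all have dimension $3g-3-n$, so they form a vector bundle over the $n$-th symmetric product of $X$. In this range the classes of rank at most $n$ form the cone over the $n$-th secant variety of the bicanonical curve in $\mathbb P^{3g-4}$. Classically this variety has dimension $\min(2n-1,3g-4)$; see \cite{LN}. It follows that
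\begin{equation}\label{rank}
r(b)\le\lceil(3g-3)/2\rceil\le2g-2,
\end{equation}
and that the first inequality is an equality for generic $b$. For $g=2$ this is seen directly, since the bicanonical image is a conic.

\section{Solutions for $\lambda=0$}

Let $\omega$ be a holomorphic 1-form with divisor $D+D'$, where $D$ and $D'$ are effective of degree $g-1$ and have disjoint supports. We call the class defined by
$$\langle b,q\rangle=\sum_{p\in\operatorname{supp}D}\Res_p(q/\omega)$$
a \emph{residue class}. Our first main result is the following.

\begin{thm}\label{thm:zero}
Let $\lambda=0$.
\begin{enumerate}
\item[(i)] If $r(b)\ge g$, there is exactly one solution.
\item[(ii)] If $b$ is a residue class, then $r(b)=g-1$. The solutions are parameterized by $\R^3$ if $D$ and $D'$ are linearly equivalent, and by $\R$ if they are not.
\item[(iii)] For all other $b$ there is no solution.
\end{enumerate}
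\end{thm}

\begin{proof}
Choose a line bundle $L$ with $L^2=K_X^{-1}$, and let
$$0\to L\to E\to L^{-1}\to0$$
be the extension with class $b/2$. We show in Proposition \ref{prop:curv} that the solutions correspond bijectively to the flat Hermitian metrics on $E$ of determinant one. By the Narasimhan-Seshadri theorem \cite{NS}, \cite{Do}, a bundle of degree zero has a flat Hermitian metric if and only if it is a direct sum of stable bundles of degree zero, and the metric is then unique up to holomorphic automorphisms. The determinant of a flat metric on $E$ is constant, so we can normalize it.

We find the subbundles of $E$ as in \cite{LN}. A line subbundle $N\ne L$ maps to $L^{-1}$ with some zero divisor $D_N$, and $\deg N=g-1-\deg D_N$. For an effective divisor $D$, the inclusion $L^{-1}(-D)\to L^{-1}$ lifts to $E$ if and only if $b$ maps to zero in $H^1(K_X^{-1}(D))$. By Serre duality this means that $D$ carries $b$. Hence $D_N$ carries $b$, and
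\begin{equation}\label{maxdeg}
\max_{N\subset E}\deg N=g-1-r .
\end{equation}
So $E$ is stable exactly when $r\ge g$. Its automorphisms are then scalars, which proves (i).

If $E$ is not stable, there is a solution if and only if $E\cong M\oplus M^{-1}$ with $\deg M=0$. In that case $r=g-1$, and the inclusion of $L$ is a pair of sections $\sigma,\sigma'$ of $L^{-1}M$ and $L^{-1}M^{-1}$ without common zeros. Both bundles have degree $g-1>0$, so neither section vanishes identically. Their divisors $D,D'$ add up to the divisor of the 1-form $\omega=\sigma\sigma'$. Both carry $b$, being the divisors $D_N$ of the two summands.

The spaces $H^0(K_X^2(-D))$ and $H^0(K_X^2(-D'))$ have dimension $2g-2$ and meet in $\omega H^0(K_X)$, so their sum is a hyperplane. The residue class vanishes on this hyperplane by the residue theorem. It is not zero, because $q/\omega$ can be a differential of the third kind with one pole in $D$ and one in $D'$. After rescaling $\omega$, it therefore equals $b$.

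Conversely, given $\omega,D,D'$, put $M=L(D)$. Sections with divisors $D,D'$ exhibit $M\oplus M^{-1}$ as an extension of $L^{-1}$ by $L$. We have just seen that its class is a nonzero multiple of the residue class, and rescaling the class does not change the bundle. Finally $M^2=\mathcal O(D-D')$. If this is nontrivial the automorphisms of $E$ are diagonal, and the normalized flat metrics form a line. If it is trivial they form $SL_2(\C)/SU(2)\cong\R^3$.
\end{proof}

The following standard calculation holds for every $\lambda$.

\begin{prop}\label{prop:curv}
The Hermitian metrics $H$ on $E$ of determinant one correspond bijectively to the pairs $(h,\beta)$ with $[\beta]=b$. The pair gives a solution if and only if the curvature of $H$, in the splitting $L\oplus L^\perp$, is
\begin{equation}\label{F}
iF_H=\frac\lambda2\begin{pmatrix}1&0\\0&-1\end{pmatrix}e^u\,d\mu .
\end{equation}
Every solution satisfies
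\begin{equation}\label{CW}
|\lambda|\,T(u)\ge4\pi(g-1-r).
\end{equation}
\end{prop}

\begin{proof}
Such an $H$ amounts to a metric on $L$ and a smooth splitting of the extension. The first defines $h$ by $|\partial_z^{1/2}|_H^4=\rho$. In the second, the $\bar\partial$-operator of $E$ has off-diagonal entry $\beta/2$ with $[\beta]=b$. Every representative of $b$ arises exactly once, because $H^0(K_X^{-1})=0$. In the unitary frame $\rho^{-1/4}\partial_z^{1/2},\ \rho^{1/4}dz^{1/2}$ the Chern connection is
$$\begin{pmatrix}\theta&\eta\\-\bar\eta&-\theta\end{pmatrix},\qquad
\theta=\tfrac14(\partial-\bar\partial)\log\rho,\quad \eta=\tfrac12\beta\rho^{1/2}d\bar z .$$
Its curvature has entries
$$F_{11}=\tfrac14\rho\,\big(K(h)+|\beta|^2\big)\,dz\wedge d\bar z,\qquad
F_{12}=\tfrac12\rho^{-1/2}(\rho\beta)_z\,dz\wedge d\bar z .$$
Since $\rho\beta=\bar\alpha$, equation \eqref{F} is equivalent to (3--4). Curvature decreases in holomorphic subbundles, so \eqref{F} gives $2\pi\deg N\le\frac12|\lambda|T(u)$ for every line subbundle $N$. Now use \eqref{maxdeg}.
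\end{proof}

In genus two the classes of rank one are the evaluations $q\mapsto q(p)$. These are residue classes unless $p$ is a Weierstrass point, so we obtain the sharpness announced in \cite{TT1}. For $g\ge3$ the projective classes without a solution form the $(g-1)$-st secant variety, of dimension $2g-3$, less a subset of dimension at most $g-1$. Thus the codimension $g-1$ in \cite{TT2} is optimal.

The failure of uniqueness in (ii) can be checked by hand. Let $dG/G$ be the differential of the third kind with residue divisor $D-D'$ and imaginary periods, so that $|G|$ is single valued. For $t>0$ the pairs
$$h_t=\big(|tG|+|tG|^{-1}\big)^2|\omega|^2,\qquad\alpha=2\omega\,dG/G$$
solve (3--4) with $\lambda=0$. This is the L\'opez-Ros deformation \cite{LR}. We have $\beta_t=2\omega^{-1}\bar\partial\chi_t$, where $\chi_t=|tG|^2/(1+|tG|^2)$. As $(\chi_t-\chi_1)/\omega$ is a smooth vector field, $[\beta_t]$ does not depend on $t$.

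We next describe what happens to the solutions of \cite{GU} as $\lambda\uparrow0$.

\begin{thm}\label{thm:limit}
Let $b\ne0$, and let $u_n$ be the solution for $\lambda_n<0$, where $\lambda_n\to0$. After passing to a subsequence, one of the following holds.
\begin{enumerate}
\item[(a)] $u_n$ converges smoothly to a solution for $\lambda=0$.
\item[(b)] $r\le g-1$, and there is a minimal divisor $D=\sum n_ip_i$ such that
$$e^{u_n}|\beta_n|^2d\mu\rightharpoonup4\pi\sum n_i\delta_{p_i}.$$
The metrics $|\lambda_n|h_n$ converge uniformly to zero if $r=g-1$, and to the hyperbolic metric with cone angles $2\pi(2n_i+1)$ at $p_i$ if $r<g-1$.
\end{enumerate}
In case {\rm(iii)} of Theorem \ref{thm:zero} the minimal divisor is unique, and {\rm(b)} holds for the whole sequence.
\end{thm}

\begin{proof}
The maximum principle in \eqref{gauss} gives $|\lambda_n|e^{u_n}\le1$, so the curvatures \eqref{F} are uniformly bounded. Fix $p>2$. By Uhlenbeck's theorem \cite{U}, connections with curvature bounded in $L^p$ subconverge weakly in $W^{1,p}$ after gauge transformations. So there are isometries $\gamma_n$ of determinant one from $(E,H_n)$ to a fixed $SU(2)$ bundle $V$, such that the transported connections converge in this sense. The limit makes $V$ a holomorphic bundle, with holomorphic frames of class $W^{2,p}$.

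Fix a metric on $E$ which on $L$ is induced by $h_0$, and put $s_n=\gamma_n|_L$. Then $e^{u_n}=|s_n|^4$. By elliptic estimates we may assume that $\gamma_n/\|\gamma_n\|_{L^2}$ and $s_n/\|s_n\|_{L^2}$ converge in $C^1$ to nonzero holomorphic maps $\gamma:E\to V$ and $s:L\to V$. Let $D=\sum n_ip_i$ be the zero divisor of $s$. If $D=0$, then $u_n-\bar u_n$ is bounded in $C^1$. So $Q(u_n)$ and $T(u_n)$ are comparable to $e^{\bar u_n}$, and \eqref{GB} bounds $\bar u_n$. This gives (a).

Suppose that $D\ne0$. We may assume that $|\lambda_n|e^{u_n}$ converges uniformly to a constant multiple $f$ of $|s|^4$, and that the measures
$$\nu_n=e^{u_n}|\beta_n|^2d\mu=\big(\tfrac12\Delta u_n+1-|\lambda_n|e^{u_n}\big)d\mu$$
converge to a measure $\nu$. The mass of $\nu_n$ in a small disc about $p_i$ is at least the flux of $\frac12\nabla u_n$ through the boundary. This tends to the flux of $2\nabla\log|s|$, which tends to $4\pi n_i$ as the disc shrinks. With \eqref{GB} and \eqref{CW} we get
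\begin{equation}\label{nu}
\nu\ge4\pi\sum n_i\delta_{p_i},\qquad \nu(X)=A-\int f\le4\pi\min(r,g-1).
\end{equation}

Since $s$ has a zero, $\gamma$ is not an isomorphism. Its determinant is constant, hence zero. So $\gamma$ factors through $E/N$ for a line subbundle $N$. If $N=L$, then $V$ has a line subbundle of degree at least $g-1$. The curvature of $V$ has operator norm at most $f/2$, so $\int f\ge A$, which contradicts \eqref{nu}. Therefore $N\neq L$, and $s$ is a constant multiple of $\gamma|_L$. This map factors through $L\to E/N$, whose zero divisor is $D_N$. So $D\ge D_N$, and $D$ carries $b$.

Now \eqref{nu} forces $\deg D=r$, $\nu=4\pi\sum n_i\delta_{p_i}$ and $\int f=4\pi(g-1-r)$. If $f\not\equiv0$, then $\frac12\Delta\log f=f-1$ away from $D$, and $f$ vanishes to order $4n_i$ at $p_i$. This is (b).

Finally, when $r\le g-1$, two different minimal divisors give two different line subbundles $N,N'$ of degree $g-1-r\ge0$. The determinant of $N\oplus N'\to E$ is a nonzero section of a line bundle of degree at most zero. So both degrees vanish, $E\cong N\oplus N'$, and $b$ is a residue class.
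\end{proof}

In particular $\int e^{u}|\beta|^2\to4\pi\min(r,g-1)$ as $\lambda\uparrow0$. This identifies the invariant $\rho([\beta])$ of \cite{T}.

\section{Solutions for $\lambda>0$}

Let $\|b\|=\max_q|\langle b,q\rangle|/\int|q|$ be the Teichm\"uller norm. Our second main result is the following.

\begin{thm}\label{thm:pos}
There is no solution if $\lambda\ge\|b\|^2$. If $b$ has a solution for $\lambda=0$, then there is $\lambda_0>0$ such that it has at least $r(b)-g+2$ solutions for every $\lambda\in(0,\lambda_0)$.
\end{thm}

\begin{proof}
By the Cauchy-Schwarz inequality
$$|\langle b,q\rangle|^2\le\|b\|^2\,T(u)\int|q|^2e^{-u}.$$
So $Q\le\|b\|^2T$, and \eqref{GB} gives $(\|b\|^2-\lambda)T(u)\ge A$ for any solution. This proves the first statement.

For the second we assume in Steps 1--3 that $r\ge g$. Two ingredients, Theorem \ref{thm:ineq} and Proposition \ref{prop:minmax}, are proved afterwards. Constants $C$ do not depend on $\lambda$, and $\ell=\log(1/\lambda)$ is large.

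\smallskip
\emph{Step 1: a lower bound.} Choose continuous maps $\zeta:X\to S^1\subset\C$ and $\iota:S^1\to X$ with $\zeta\circ\iota$ the identity. Fix an integer $0\le j\le r-g$, and put
$$\Psi_j(u)=\frac1{T(u)}\Big(\int\zeta e^u,\dots,\int\zeta^je^u\Big)\in\C^j .$$
We claim that
\begin{equation}\label{lower}
\D_0(u)\ge4\pi(j+\tfrac12)\log T(u)-C\qquad\text{if }\Psi_j(u)=0 .
\end{equation}
For $j=0$ the condition is empty.

We use the improved Moser-Trudinger inequality \cite{CL}, \cite{Dj}. It says that if $j+1$ sets at mutual distance at least $\delta$ each carry a fraction at least $\delta$ of $\int e^w$, then for $0<a<j+1$
\begin{equation}\label{CL}
\log T(w)\le\bar w+\frac{\|\nabla w\|^2}{16\pi a}+C(a,\delta,j).
\end{equation}
A probability measure which annihilates $\zeta,\dots,\zeta^j$ has at least $j+1$ points in its support. Otherwise it would annihilate a function $\prod_{i=1}^j|\zeta-\zeta_i|^2$, whose constant Fourier coefficient is positive. These measures form a weakly compact set, so they satisfy the hypothesis of \eqref{CL} with a single $\delta$.

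Write $w=u-\bar u=w^+-w^-$. By Jensen's inequality $T(w)\le T(w^+)\le T(w)+A\le2T(w)$, so \eqref{CL} applies to $w^+$ with $\delta/2$. Also $Q(w)\ge Q(-w^-)$, and we apply Theorem \ref{thm:ineq} to $-w^-$. Put $a=j+\frac12$ and $a'=a+g-1<r$. For small $\eps>0$ we obtain
\begin{align*}
\frac{\|\nabla w^+\|^2}{4(1+\eps)}&\ge4\pi a\big(\log T(w)-\overline{w^+}\big)-C,\\
\frac{\|\nabla w^-\|^2}{4(1+\eps)}&\ge4\pi a'\big(-\log Q(w)-\overline{w^-}\big)-C.
\end{align*}
We add these and absorb the means, which are at most $C\|\nabla u\|$. Since $4\pi(a'-a)=A$, the result is
$$\tfrac14\|\nabla u\|^2\ge4\pi a\log T(u)-4\pi a'\log Q(u)+A\bar u-C .$$
As $Q-4\pi a'\log Q$ is bounded below, \eqref{lower} follows.

\smallskip
\emph{Step 2: a local minimum.} By Corollary \ref{cor:cpt}, $\D_\lambda$ attains its minimum on the weakly closed set $T\le1/\lambda$. The minimum is at most $\D_0(0)$. Where $T=1/\lambda$ we have $\D_\lambda\ge2\pi\ell-C$, by \eqref{lower} with $j=0$. So the minimum is interior, and gives a solution.

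\smallskip
\emph{Step 3: a saddle point for each $j$.} Let $Y\subset\C^j$ be the set of moments $(\int z\,d\sigma,\dots,\int z^jd\sigma)$ of probability measures $\sigma$ on $S^1$. It is a convex body with $0$ in its interior. A measure with moments on $\partial Y$ is supported on the zeros of a nonnegative trigonometric polynomial of degree at most $j$, given by a supporting hyperplane. So it has at most $j$ atoms, is determined by its moments $y$, and depends continuously on them. Call it $\sigma_y$, and extend this family to $Y$ by $\sigma_{ty}=t\sigma_y+(1-t)\delta_1$ for $0\le t\le1$. All these measures have at most $j+1$ atoms. When $j=0$, $Y$ is a point and the measure is $\delta_1$.

Let $d$ be the distance on $X$, smoothly truncated below the injectivity radius. On the $(2j+1)$-ball $B=Y\times[0,2\ell]$ define
$$\Gamma_0(y,\tau)=\log\int_{S^1}\frac{d\sigma_y(z)}{\big(e^{-\tau}+d(\cdot,\iota z)^2\big)^2}\in H^1 .$$
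Let $\varphi=\Gamma_0(y,\tau)$, where $\sigma_y$ has $N$ atoms, and let $d_i$ be the distances to their images. We have $\varphi\ge-C$ and $C^{-1}e^\tau\le T(\varphi)\le Ce^\tau$. Outside $N$ discs of a fixed small radius $\varphi\le C$, and these discs contain at most half of $\int|q|^2$ for any $q\in H^0(K_X^2)$. Hence $Q(\varphi)\le C$. Finally $|\nabla\varphi|\le\max_i4d_i/(e^{-\tau}+d_i^2)$, which gives $\|\nabla\varphi\|^2\le16\pi N\tau+C$. For $\lambda'\in[\lambda,2\lambda]$ we conclude that
$$\D_{\lambda'}(\varphi)\le4\pi N\tau-C^{-1}e^{\tau-\ell}+C .$$
Thus $\D_{\lambda'}\circ\Gamma_0$ is at most $4\pi j\ell+C$ on $\partial B$, and at most $4\pi(j+1)\ell+C$ on $B$.

As $\tau\to\infty$ we have $\Psi_j(\Gamma_0(y,\tau))\to y$ uniformly. So on $\partial B$ the linear homotopy from $(\Psi_j,\log T-\ell)\circ\Gamma_0$ to $(y,\tau-\ell)$ has no zero: the last coordinate vanishes only if $|\tau-\ell|\le C$, and then $y\in\partial Y$ and the first coordinate is close to $y$. By degree theory, every continuous $\Gamma:B\to H^1$ which equals $\Gamma_0$ on $\partial B$ meets the set $\{\Psi_j=0,\ T=1/\lambda\}$. By \eqref{lower},
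$$\max_B\D_{\lambda'}\circ\Gamma\ge4\pi(j+\tfrac12)\ell-C .$$
Proposition \ref{prop:minmax} now gives a critical value of $\D_\lambda$ in the interval
$$\big[\,4\pi(j+\tfrac12)\ell-C,\ 4\pi(j+1)\ell+C\,\big].$$
For large $\ell$ these $r-g+1$ intervals are disjoint and lie above the value found in Step 2. We have found $r-g+2$ solutions.

\smallskip
\emph{Step 4: residue classes.} Here we need one solution. The normalized flat metrics $H$ on $M\oplus M^{-1}$ give a set $Z\subset H^1$ of critical points of $\D_0$. On it $T=\int|(\sigma,\sigma')|_H^4$ is a proper function of $H$, because $\sigma$ and $\sigma'$ are nonzero, and are linearly independent when $M\cong M^{-1}$. Since $H$ is recovered smoothly from $u$ through $\alpha_u$, the set $Z$ is a submanifold.

Let $u\in Z$, and let $v$ lie in the kernel of $\D_0''(u)$. Then $v$ is smooth, and the metrics $H_t$ defined by $u+tv$ and $\alpha_{u+tv}$ have curvature $O(t^2)$. So the self-adjoint trace-free endomorphism $\xi=H^{-1}\dot H$ satisfies $\bar\partial\partial_H\xi=0$. Integration by parts shows that $\xi$ is parallel. The metrics $He^{t\xi}$ are therefore flat, and $v$ is tangent to $Z$.

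The Hessian is Fredholm, so it is invertible normal to $Z$. For small $\lambda$, Lyapunov-Schmidt reduction near the compact set $Z'=Z\cap\{T\le\min_ZT+1\}$ gives a function $\mathrm{const}-\lambda T+O(\lambda^2)$ whose critical points yield critical points of $\D_\lambda$. Its maximum on $Z'$ is interior. This completes the proof.
\end{proof}

The inequality used in Step 1 is the only place in Steps 1--3 where the rank enters. Its proof combines two devices from complex analysis, subharmonic envelopes and weighted $L^2$ estimates; the use of the latter is in the spirit of \cite{DK}.

\begin{thm}\label{thm:ineq}
For $0<a<r(b)$ there is a constant $C$ such that
$$\log Q(u)\ge\bar u-\frac{\|\nabla u\|^2}{16\pi a}-C\qquad\text{for all }u\in H^1.$$
For $a>r(b)$ there is no such constant.
\end{thm}

\begin{proof}
Let $\phi$ minimize $\frac12\|\nabla\phi\|^2-4\pi a\bar\phi$ on the closed convex set $\{\phi\le u\}$ in $H^1$, where this functional is coercive. Downward variations show that
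\begin{equation}\label{sub}
m_\phi=\Big(\frac{\Delta\phi}{4\pi}+\frac aA\Big)d\mu\quad\text{is a positive measure, of mass }a .
\end{equation}
The variation $\phi+t(\phi-u)$ is admissible for $t\ge-1$, so
$$4\pi a(\bar\phi-\bar u)=\int\nabla\phi\cdot\nabla(\phi-u)\ge-\tfrac14\|\nabla u\|^2 .$$
As $Q(u)\ge e^{\bar\phi}Q(\phi-\bar\phi)$, it suffices to bound $Q$ away from zero on the functions of mean zero which satisfy \eqref{sub}.

Suppose that $\phi_n$ are such functions and $Q(\phi_n)\to0$. We may assume that $m_n=m_{\phi_n}$ converges weakly to a measure $m$. For $p\in X$ let $N_p$ be the integer part of $m(\{p\})$. Choose a coordinate disc $|z|<2$ centered at $p$, and $\eps>0$, such that $m_n(|z|\le1)\le N_p+1-\eps$ for large $n$. By Green's formula $\phi_n-\psi_n$ is uniformly bounded on $|z|\le\frac12$, where
$$\psi_n(z)=\int_{|y|\le1}\log|z-y|^2\,dm_n(y),\qquad z\in\C .$$

We claim that there are polynomials $P_n$ with
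\begin{equation}\label{poly}
\deg P_n\le N_p,\qquad P_n(3)=1,\qquad\int_{|z|\le1}|P_n|^2e^{-\psi_n}\le C .
\end{equation}
H\"ormander's theorem \cite[Section 4.2]{Ho} says that for $\psi$ subharmonic on $\C$ the equation $v_{\bar z}=f$ has a solution with
$$\eps\int_\C|v|^2e^{-\psi}(1+|z|^2)^{-\eps}\le\int_\C|f|^2e^{-\psi}(1+|z|^2)^{2-\eps},$$
whenever the right side is finite. Take $\psi=\psi_n+\log|z-3|^2$ and $f=\chi_{\bar z}$, where $\chi$ is a cut-off function supported in $|z-3|<1$ and equal to $1$ near $3$. The right side is bounded independently of $n$. The function $P_n=\chi-v$ is entire, and the singular weight forces $v(3)=0$. Near infinity the weight on the left is at least a constant times $|z|^{-2N_p-4}$, so $P_n$ is a polynomial of degree at most $N_p$. This proves \eqref{poly}.

Cover $X$ by finitely many of the discs $|z|<\frac12$, with distinct centers. Let $D_n$ be the sum, over these discs, of the zeros of $P_n$ in $|z|<1$. Then $\deg D_n\le\sum N_p\le a<r$. By \eqref{rank} this degree is at most $2g-3$. In each such degree, $b$ restricts to a nowhere vanishing linear form on the vector bundle with fibers $H^0(K_X^2(-D))$, whose base is compact. So there is a bounded sequence $q_n\in H^0(K_X^2(-D_n))$ with $\langle b,q_n\rangle=1$.

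In each disc write $P_n=\prod(z-y_i)/(3-y_i)$. The factors with $|y_i|\ge1$ have modulus at least $\frac18$ on $|z|\le\frac12$. The quotient of $q_n$ by the remaining factors is holomorphic, and is uniformly bounded by the maximum principle on $|z|\le\frac32$. Hence $|q_n|\le C|P_n|$ on $|z|\le\frac12$, and \eqref{poly} gives $\int|q_n|^2e^{-\phi_n}\le C$. So $Q(\phi_n)\ge1/C$, a contradiction.

For the last statement let $\sigma$ be a section of $\mathcal O(D)$ defining a minimal divisor $D=\sum n_ip_i$, and put $u=2\log(|\sigma|^2+\delta)$. As $\delta\to0$ the mean $\bar u$ is bounded and $\|\nabla u\|^2=16\pi r\log(1/\delta)+O(1)$. The number $\langle b,q\rangle$ is a linear combination of the Taylor coefficients of $q$ at the points $p_i$ of orders $l<n_i$. For these orders $\int_{|z|<1}|z|^{2l}(|z|^{2n_i}+\delta)^{-2}\ge(C\delta)^{-1}$. Therefore $Q(u)\le C\delta$, which excludes $a>r$.
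\end{proof}

It remains to justify the min-max argument, since we have no Palais-Smale condition for $\lambda>0$. We combine Struwe's monotonicity argument \cite{S} with a bound on the Morse index, a strategy used for another curvature problem in \cite{LMR}. In our case the index controls the area.

\begin{prop}\label{prop:minmax}
Let $I\subset(0,\infty)$ be a compact interval of positive length, $B$ a closed $n$-ball, $\Gamma_0:B\to H^1$ continuous, and $m_0<m_1\le m_2$. Suppose that for all $\lambda\in I$ we have $\D_\lambda\circ\Gamma_0\le m_0$ on $\partial B$, $\D_\lambda\circ\Gamma_0\le m_2$ on $B$, and $\max\D_\lambda\circ\Gamma\ge m_1$ for every continuous $\Gamma$ which equals $\Gamma_0$ on $\partial B$. Then for every $\lambda\in I$ the functional $\D_\lambda$ has a critical value in $[m_1,m_2]$.
\end{prop}

\begin{proof}
Consider
$$\Phi_\lambda(u)=\D_\lambda(u)+\eps T(u)^2-(\xi,u)_{H^1},$$
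where first $\eps>0$ and then $\xi\in H^1$ are chosen small. By Corollary \ref{cor:cpt}, $\D_\lambda+\eps T^2\ge\delta\|u\|_{H^1}-C_\eps$. So $\Phi_\lambda$ is coercive and satisfies the Palais-Smale condition, and the hypotheses hold for it with arbitrarily small changes in the $m_i$. The function $m(\lambda)=\inf_\Gamma\max\Phi_\lambda\circ\Gamma$ is nonincreasing.

The gradient of $\D_\lambda+\eps T^2$ is a smooth Fredholm map of index one in $(\lambda,u)$. By the Sard-Smale theorem we may take $\xi$ to be a regular value. Its preimage is a curve, and Sard's theorem for the projection to $\lambda$ shows that $\Phi_\lambda$ is a Morse function for almost every $\lambda$. For these $\lambda$ there is a critical point of index at most $n$ at the level $m(\lambda)$. Otherwise only cells of dimension greater than $n$ would be attached at this level, and a nearly optimal $\Gamma$ could be pushed below it with its boundary fixed.

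Let $J\subset I$ be an interval, and $R=(m_2-m_1+1)/|J|$. By monotonicity there is an interior point $\lambda$ of $J$ at which $\Phi_\lambda$ is Morse, $m$ is differentiable, and $-m'(\lambda)\le R$. Take Morse parameters $\lambda_i\to\lambda$ different from $\lambda$, with critical points $u_i$ as above. By Corollary \ref{cor:cpt} a subsequence converges to a critical point $u$ of $\Phi_\lambda$, of level $m(\lambda)$ and index at most $n$. As $u$ is nondegenerate, the $u_i$ eventually lie on a smooth branch of critical points through $u$. Along this branch the critical value has derivative $-T$. Hence $T(u)=-m'(\lambda)\le R$.

This bound does not depend on $\eps$ and $\xi$. Letting them tend to zero and using Corollary \ref{cor:cpt} again, we find for some $\lambda\in\bar J$ a critical point $u$ of $\D_\lambda$ of index at most $n$, with value in $[m_1,m_2]$.

We now bound its area independently of $J$. Let $0=\mu_0<\mu_1\le\cdots$ be the eigenvalues of the Laplacian of $h=e^uh_0$. If $\mu_{n+6g-6}<2\lambda$, then by \eqref{hess} the Hessian is negative definite on a space of dimension $n+1$, which is impossible. Korevaar's theorem \cite{K} states that $\mu_i\operatorname{Area}(h)\le C(g+1)i$ for every metric on a closed orientable surface of genus $g$. So
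$$2\lambda T(u)\le C(g+1)(n+6g-6).$$
We may therefore shrink $J$ to any point of $I$, and pass to the limit by Corollary \ref{cor:cpt}.
\end{proof}

The equations are invariant under the scaling
$$(h,\alpha,\lambda,b)\mapsto(t^{-2}h,\,t^{-1}\alpha,\,t^2\lambda,\,tb),\qquad t>0.$$
Together with \eqref{rank}, Theorem \ref{thm:pos} thus gives the following.

\begin{cor}
Fix $X$ and any $\lambda>0$. No class with $\|b\|\le\sqrt\lambda$ has a solution. For $b$ in a nonempty Zariski open set, every sufficiently large multiple of $b$ has at least $\lceil(g+1)/2\rceil$ solutions.
\end{cor}

We have not decided whether every $\lambda$ in $(0,\|b\|^2)$ admits a solution. For the nonzero classes in case (iii) of Theorem \ref{thm:zero} we have not decided this even for small $\lambda$. When $r<g-1$, inequality \eqref{CW} shows that the area of any such solutions must grow at least like $1/\lambda$.

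\end{document}
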